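\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Spin}{\operatorname{Spin}}
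\newcommand{\Sol}{\operatorname{Sol}}

\title[Subintrinsic Benson--Solomon components]{An elementary proof of the theorem on subintrinsic Benson--Solomon components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henke and Lynd proved that a Benson--Solomon system which is subintrinsic and maximal among the components of involution centralizers of a saturated $2$-fusion system $\F$ is a component of $\F$. We give a short proof that needs only the basic theory of fusion systems and a few facts about a Sylow $2$-subgroup of $\Spin_7(q)$. The method is to show directly that the conjugates of the Benson--Solomon subsystem form a normal direct product. It also shows that the maximality hypothesis can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Aschbacher's program for the simple $2$-fusion systems of odd type \cite{FSCT} calls for the solution of a series of component problems. In each of them a known quasisimple system occurs as a component of an involution centralizer, and one has to determine its subnormal closure in the ambient system. The Benson--Solomon systems $\F_{\Sol}(q)$, constructed by Levi and Oliver \cite{LO} and again by Aschbacher and Chermak \cite{AC}, are not the fusion systems of finite groups, so for them there is no group-theoretic solution to imitate. Their component problem was treated by Henke and Lynd \cite{HL}. Our purpose is to give a simpler proof of the main theorem of that paper.

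We recall the notation needed for the statement. Let $\F$ be a saturated fusion system over a finite $2$-group $S$. For $X\leq S$, let $\A(X)$ be the set of $\alpha\in\Hom_\F(N_S(X),S)$ with $X^\alpha$ fully normalized, and put $\A(x)=\A(\gen{x})$. For a quasisimple subsystem $\K$, let $\I(\K)$ be the set of involutions $t\in S$ such that $\K^\alpha$ is a component of $C_\F(t^\alpha)$ for some $\alpha\in\A(t)$. The subsystems $\K$ with $\I(\K)\neq\varnothing$ form the set $\CC(\F)$. A member $\C$ of $\CC(\F)$ is \emph{subintrinsic} if $Z(\K)\cap\I(\K)\neq\varnothing$ for some $\K\in\CC(\C)$, where $\I(\K)$ is formed in $\F$.

\begin{mtheorem}\label{T:main}
Let $\F$ be a saturated fusion system over a finite $2$-group $S$, and let $\C$ be a subsystem over $T\leq S$ isomorphic to a Benson--Solomon system. Let $z$ be the involution in $Z(T)$. If $z\in\I(C_\C(z))$, then $\C$ is a component of $\F$.
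\end{mtheorem}

\begin{mcorollary}\label{C:main}
Let $\F$ be a saturated fusion system over a finite $2$-group. Every subintrinsic member of $\CC(\F)$ isomorphic to a Benson--Solomon system is a component of $\F$.
\end{mcorollary}

Theorem~1 of \cite{HL} is Corollary~\ref{C:main} with two further hypotheses, namely that the subsystem is maximal in $\CC(\F)$ and that its Sylow group is fully normalized. That theorem is an ingredient in Walter's Theorem for fusion systems \cite{WT}. From Walter's Theorem, Henke and Lynd go on to deduce a result on arbitrary Benson--Solomon components when all members of $\CC(\F)$ are known \cite[Theorem~2]{HL}. We do not revisit that deduction.

The proof in \cite{HL} proceeds through the centralizer of $\C$. It first establishes that $\C$ is standard, so that a centralizer exists. It then reduces by \cite[Theorem~8]{FSCT} to the cases in which the Sylow group of the centralizer is elementary abelian, quaternion or cyclic, and eliminates these in turn. Among its tools are linking systems, the tameness of the fusion system of $\Spin_7(q)$, the automorphisms and extensions of $\F_{\Sol}(q)$ \cite{HLext}, and the classification of quaternion fusion packets \cite{QFP}. None of these tools is needed here, and we never form the centralizer of $\C$. Our starting point is that $C_\C(z)$ has the same Sylow group as $\C$, and that $\C$ has one class of involutions. The hypothesis therefore controls $\C$ at each of its involutions, and $\C$ \emph{itself} behaves like a tightly embedded subsystem.

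Several ideas in what follows come from Aschbacher's theory of tight embedding, although we quote no result from it. The collections $\P$ and $\P^*$ of Section~\ref{S:conj} and the trivial intersection property of $\P^*$ are modeled on \cite[3.1.9, 3.1.12]{FSCT}. The comparison of $N_P(Q)$ with $N_Q(P)$ by a commutator map is familiar from the group case \cite{As75,As76}. A general theorem which produces a component from commuting conjugates is \cite[Theorem~7.2.5]{FSCT}, and Sections~\ref{S:closure} and \ref{S:proof} do that job directly in our situation.

The paper is arranged as follows. Section~\ref{S:prelim} lists the results we quote and proves a lemma on $2$-groups acting on $T$. In Section~\ref{S:conj} we show that the $\F$-conjugates of $T$ generate their direct product $W$, and in Section~\ref{S:closure} that $W$ is strongly closed. In Section~\ref{S:proof} we check that the product of the conjugates of $\C$ is a normal subsystem over $W$, and deduce Theorem~\ref{T:main} and Corollary~\ref{C:main}.

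\section{Preliminaries}\label{S:prelim}

\subsection{Local theory of fusion systems}\label{SS:local}

Our reference for fusion systems is \cite{AKO}. Maps act on the right, $\theta^\phi$ means $\phi^{-1}\theta\phi$ with the appropriate restrictions, $c_s$ is conjugation by $s$, and $X'$ is the derived subgroup of $X$. Let $\F$ be a saturated fusion system over a $2$-group $S$. We use the following facts freely.
\begin{itemize}
\item The set $\A(X)$ is nonempty, and fully normalized subgroups are fully centralized. If $\phi\in\Hom_\F(X,S)$ and $X^\phi$ is fully centralized, then $\phi$ extends to $XC_S(X)$ \cite[Section~I.2]{AKO}.
\item (Alperin's theorem.) Every morphism in $\F$ is a composite of restrictions of $\F$-automorphisms of fully normalized subgroups $R$ with $C_S(R)\leq R$ and $O_2(\Aut_\F(R))=\Inn(R)$ \cite[Section~I.3]{AKO}.
\item A strongly closed abelian subgroup is normal in $\F$ \cite[Corollary~I.4.7]{AKO}.
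\item If $\F_i$ is saturated over $S_i$ for $1\leq i\leq n$, then $\F_1\times\dots\times\F_n$ is saturated. This is the system over $S_1\times\dots\times S_n$ whose morphisms are the restrictions of the maps $\theta_1\times\dots\times\theta_n$ with $\theta_i$ in $\F_i$ \cite[Section~I.6]{AKO}.
\end{itemize}

\begin{lemma}\label{L:normal}
Let $\E$ be a saturated subsystem of $\F$ over a strongly closed subgroup $W$, with $\Aut_\E(W)=\Inn(W)$. Suppose that $\theta^\phi$ lies in $\E$ whenever $X\leq Y\leq W$, $\theta\in\Hom_\E(X,Y)$ and $\phi\in\Hom_\F(Y,W)$. Then $\E$ is normal in $\F$.
\end{lemma}

\begin{proof}
The subsystem $\E$ is $\F$-invariant by \cite[Proposition~I.6.4]{AKO}. The extension condition in \cite[Definition~I.6.1]{AKO} holds because each inner automorphism of $W$ extends to an inner automorphism of $WC_S(W)$ centralizing $C_S(W)$.
\end{proof}

\subsection{Components}

A \emph{component} of $\F$ is a subnormal quasisimple subsystem. By \cite[9.8]{Fit}, the components of $\F$ form a central product $E(\F)$, which is normal in $\F$. We need only the following consequence.

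\begin{lemma}\label{L:comp}
The group $S$ permutes the components of $\F$, and the Sylow groups of distinct components commute. If $\K$ is a component over $K$ and $X\leq K$, then each $\phi\in\Hom_\F(X,S)$ is a morphism of $\K$ followed by the restriction of some $\alpha\in\Hom_\F(K,S)$ such that $\K^\alpha$ is a component.
\end{lemma}

\begin{proof}
The $\F$-automorphisms of the Sylow group of $E(\F)$ preserve $E(\F)$, and so they permute the components. By the Frattini condition, $\phi$ is a morphism of $E(\F)$ followed by the restriction of such an automorphism. In a central product the Sylow groups of the factors commute, and a morphism defined on a subgroup of one of them belongs to that factor.
\end{proof}

\subsection{The Benson--Solomon systems}\label{SS:sol}

For the rest of the paper, $\C$ is a Benson--Solomon system over $T$. We may take $\C\cong\F_{\Sol}(q)$ with $q=5^{2^l}$ \cite[Theorem~B]{COS}. We quote three facts.
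\begin{enumerate}
\item[(B1)] $\C$ is saturated and simple, $Z(T)=\gen{z}$ has order $2$, and all involutions of $T$ are $\C$-conjugate. The system $\H:=C_\C(z)$ is the $2$-fusion system of $\Spin_7(q)$, and it is quasisimple.
\item[(B2)] $T$ has a characteristic subgroup $D=C_T(D)$ which is homocyclic of rank $3$ and exponent at least $4$, and which is inverted by an involution $w\in T$. On $E:=\Omega_1(D)$, the group $T$ induces a Sylow $2$-subgroup of $GL_3(2)$.
\item[(B3)] $T$ has a normal generalized quaternion subgroup.
\end{enumerate}
For (B1) see \cite[Theorem~2.1]{LO}, together with \cite{Li} for the simplicity of $\C$ and \cite[Proposition~1.17]{AOV} or \cite[Theorem~5.6.18]{QFP} for that of $\H/\gen{z}$. For (B2) and (B3) see \cite[Sections~2.4--2.7]{LS}, which is based on \cite[Sections~4 and 5]{AC}. Our $T$, $D$, $w$ and the subgroup in (B3) are called $S$, $T$, $\mathbf d$ and $R_3$ in \cite{LS}.

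As $z$ is fully $\C$-centralized, (B1) provides for each involution $x\in T$ a morphism $C_T(x)\to T$ in $\C$ which takes $x$ to $z$.

\begin{lemma}\label{L:T}
The following hold.
\begin{enumerate}
\item[(a)] There is an involution $u\in T$ with $C_T(u)$ nonabelian of index $2$ in $T$.
\item[(b)] The element $z$ is the commutator of two involutions of $T$.
\item[(c)] $T'$ contains $E$ but does not centralize it, and $Z_2(T)$ contains an element of order $4$.
\item[(d)] $\Aut_\C(T)=\Inn(T)$.
\item[(e)] $\C$ is generated by the automorphisms $(c_s)^\gamma$ of $P$, where $1\neq P\leq T$, $s\in N_T(P)$ and $\gamma\in\Aut_\C(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\gen{z,u}$ be a subgroup of order $4$ in $E$ which is normal in $T$, and note that $D\gen{w}\leq C_T(u)$. For (b), take $j\in D$ with $j^2=z$. Then $[w,wj]=z$. For (c), we have $E\leq[D,w]\leq T'$, and $\Aut_T(E)$ is nonabelian. The subgroup in (B3) contains a normal subgroup of $T$ of order $4$, which is cyclic and lies in $Z_2(T)$.

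An automorphism of $T$ of odd order centralizes the factors of the series $E>[E,T]>[E,T,T]>1$, since they have order $2$. So it centralizes $E$, hence $D$, hence $T/C_T(D)=T/D$, and it is trivial. The Sylow axiom now gives (d).

Let $\C_0$ be generated by the maps in (e). By Alperin's theorem it suffices to show that $\Aut_\C(P)$ lies in $\C_0$ for each fully normalized $P$. We use downward induction on $|P|$, the case $P=T$ being (d). If $P<T$, then by a Frattini argument $\Aut_\C(P)$ is generated by the conjugates of $\Aut_T(P)$ and the normalizer of $\Aut_T(P)$. The elements of this normalizer extend to $N_T(P)$, so they lie in $\C_0$ by Alperin's theorem and induction.
\end{proof}

The next lemma takes the place of any knowledge of $\Aut(\C)$.

\begin{lemma}\label{L:action}
Let $B$ be a nontrivial $2$-group acting on $T$, and let $A\leq T$. If $C_T(b)=A$ for all $1\neq b\in B$, and $|A|\leq|B|$, then $A=T$.
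\end{lemma}

\begin{proof}
Suppose that $A<T$, and let $M$ be a characteristic subgroup of $T$. Choose a series $1=M_0<M_1<\dots<M_r=T$ of $B$-invariant normal subgroups of $T$ which passes through $M$ and has factors of order $2$. Let $i$ be maximal with $M_i\leq A$, and take $s\in M_{i+1}-M_i$. Then $s\notin A$, so $b\mapsto[s,b]$ is an injection from $B$ into $M_i$. As $|A|\leq|B|$, we conclude that $A=M_i=\{[s,b]:b\in B\}$. Since $s^2\in A$, we have $1=[s^2,b]=[s,b]^s[s,b]$ for all $b\in B$, so $s$ inverts $A$. Thus $A$ is abelian, and for every characteristic subgroup $M$ of $T$,
\[
\text{either $M\leq A$, or else $A<M$ and some element of $M$ inverts $A$.}
\]

We apply this three times, using Lemma~\ref{L:T}(c) and the identity $[T',Z_2(T)]=1$. As $T'$ is nonabelian, some element of $T'$ inverts $A$. That element centralizes $Z_2(T)$, which has an element of order $4$. Hence $Z_2(T)\nleq A$, and so $A<Z_2(T)$. Then $T'$ centralizes $A$. Hence $E\nleq A$, and so $A<E$.

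Finally, take an involution $b\in B$ and an element $j\in D$ with $e:=j^2\in E-A$. Then $jj^b\in C_T(b)=A\leq E$, whereas $(jj^b)^2=ee^b\neq1$. This is a contradiction.
\end{proof}

\section{The conjugates of $T$}\label{S:conj}

From here through Theorem~\ref{T:normal} we work under the following hypothesis, with the notation of Section~\ref{SS:sol}.

\begin{hypothesis}\label{H:main}
$\F$ is a saturated fusion system over the $2$-group $S$ having $\C$ as a subsystem, $z$ is fully $\F$-centralized, and $\H$ is a component of $C_\F(z)$.
\end{hypothesis}

The goal of this section is the next result.

\begin{proposition}\label{P:product}
Let $T_1,\dots,T_n$ be the $\F$-conjugates of $T$. They generate their direct product, and every $\F$-conjugate of a subgroup of $T$ lies in one of them.
\end{proposition}

For each $x\in z^\F$, fix $\alpha_x\in\Hom_\F(C_S(x),C_S(z))$ with $x^{\alpha_x}=z$.

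\begin{lemma}\label{L:z}
The following hold.
\begin{enumerate}
\item[(a)] Each morphism of $C_\F(z)$ defined on a subgroup of $T$ is a morphism of $\H$ followed by the restriction of some $\alpha\in\Aut_\F(T)$ with $\H^\alpha=\H$. In particular, $T$ is strongly closed in $C_\F(z)$.
\item[(b)] If $P\in T^\F$ and $Z(P)=\gen{x}$, then $x\in P'$ and $x\notin C_S(P)'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $z\notin C_S(T)'$. Let $u$ be as in Lemma~\ref{L:T}(a), and put $Y=C_T(u)^{\alpha_u}$ and $X=C_S(T)^{\alpha_u}$, so that $[X,Y]=1$. Choose $\gamma\in\Hom_\C(C_T(u),T)$ with $u^\gamma=z$. Then $\gamma^{-1}\alpha_u$ is a morphism of $C_\F(z)$ from a subgroup of $T$ onto $Y$. By Lemma~\ref{L:comp}, $Y$ has index $2$ in a $C_\F(z)$-conjugate $K$ of $T$ which is the Sylow group of a component of $C_\F(z)$. For $s\in X$, the intersection $K\cap K^s$ contains the nonabelian group $Y$, so $K^s=K$. Hence $[K,X,X]\leq[Y,X]=1$, and $[X',K]=1$ by the Three Subgroup Lemma. Now $Z(K)=\gen{z}$, while $z^{\alpha_u}$ is an involution of $K$ different from $u^{\alpha_u}=z$. So $z^{\alpha_u}\notin X'$, that is, $z\notin C_S(T)'$.

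Let $\alpha$ be a morphism of $C_\F(z)$ on $T$ such that $\H^\alpha$ is a component. As $z\in T'$, we have $z\in(T^\alpha)'$. So $T^\alpha$ does not centralize $T$, and $\H^\alpha=\H$. Thus (a) follows from Lemma~\ref{L:comp}. In (b), part (a) gives $P^{\alpha_x}=T$. Hence $C_S(P)^{\alpha_x}\leq C_S(T)$, and the first paragraph applies.
\end{proof}

\begin{notation}
Let $\P$ be the set of subgroups of $S$ which are $\F$-conjugate to a subgroup of $T$, and let $\P^*$ be the set of maximal members of $\P$.
\end{notation}

Note that $T^\F\subseteq\P^*$, that $S$ permutes $\P^*$, and that all involutions in members of $\P$ belong to $z^\F$.

\begin{lemma}\label{L:TI}
Let $P$ and $Q$ be distinct members of $\P^*$. Then
\begin{enumerate}
\item[(a)] $P\cap Q=1$, and so $C_S(x)\leq N_S(P)$ for all $1\neq x\in P$;
\item[(b)] $[N_P(Q),N_Q(P)]=1$, and $C_P(b)=N_P(Q)$ for all $1\neq b\in N_Q(P)$.
\end{enumerate}
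\end{lemma}

\begin{proof}
Let $Y\in\P$ and let $x$ be an involution in $Z(Y)$. By (B1) there is $\phi\in\Hom_\F(Y,T)$ with $x^\phi=z$. Then $\phi^{-1}\alpha_x$ lies in $C_\F(z)$, so $Y^{\alpha_x}\leq T$ by Lemma~\ref{L:z}(a). Consequently, members of $\P$ with a common central involution generate a member of $\P$.

If (a) fails, choose $P\neq Q$ with $X=P\cap Q\neq1$ of maximal order. An involution in $X\cap Z(N_S(X))$ is central in both $N_P(X)$ and $N_Q(X)$, so these two groups lie in a common $R\in\P^*$. Both contain $X$ properly, whence $P=R=Q$ by the choice of $X$. This proves (a). Part (b) follows, since $[N_P(Q),N_Q(P)]\leq P\cap Q$ and $C_P(b)\leq N_P(Q)$.
\end{proof}

Thus each $x\in z^\F$ lies in a unique member $P_x$ of $\P^*$. We call $x,y\in z^\F$ \emph{separated} if $P_x\neq P_y$. For $X\leq S$, the nontrivial groups $X\cap P$ with $P\in\P^*$ are the maximal ones among the nontrivial members of $\P$ contained in $X$. Hence each $\phi\in\Hom_\F(X,S)$ carries them bijectively onto the corresponding subgroups of $X^\phi$. In particular, morphisms take separated pairs to separated pairs. We use this without further comment.

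\begin{lemma}\label{L:pair}
Let $x,y\in z^\F$ be separated and commuting, with $V=\gen{x,y}$ fully centralized. Then $P_x$ and $P_y$ are commuting conjugates of $T$, with centers $\gen{x}$ and $\gen{y}$. Moreover, $y\in C_S(P_x)'$ and $xy\notin C_S(P_x)'$.
\end{lemma}

\begin{proof}
Put $A=C_{P_x}(V)$ and $B=C_{P_y}(V)$. The first assertion is symmetric in $x$ and $y$, so in proving it we may assume that $|A|\leq|B|$. Put $\alpha=\alpha_x$ and $Q=P_{y^\alpha}$, so that $Q\neq T$. As $V$ is fully centralized, $C_S(V)^\alpha=C_S(V^\alpha)$, and hence $A^\alpha=C_T(V^\alpha)=C_T(y^\alpha)$. Also $y^\alpha\in B^\alpha\leq C_Q(z)\leq N_Q(T)$. By Lemma~\ref{L:TI}(b), $C_T(b)=A^\alpha$ for all $1\neq b\in B^\alpha$, so $A^\alpha=T$ by Lemma~\ref{L:action}. Since members of $\P$ have order at most $|T|$, it follows that $A=P_x$ and $B=P_y$ are conjugate to $T$. They centralize $V$, so they have the stated centers and normalize each other. Therefore they commute.

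By Lemma~\ref{L:z}(b), $y\in P_y'\leq C_S(P_x)'$ and $x\notin C_S(P_x)'$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{L:cent}
If $P\in\P^*$ and $y\in z^\F-P$ normalizes $P$, then $y$ centralizes $P$.
\end{lemma}

\begin{proof}
Suppose that $A=C_P(y)<P$. Then $y$ fixes a nontrivial element $sA$ of $N_P(A)/A$. The element $x=[s,y]=y^sy$ of $A$ is nontrivial, and it is both centralized and inverted by $y$. So $V=\gen{x,y}$ is a four group whose involutions $x$, $y$ and $xy=y^s$ all lie in $z^\F$. As $x\in P$ and $y\notin P$, we have $V\notin\P$, so these involutions are pairwise separated. Let $\beta\in\A(V)$. Lemma~\ref{L:pair} for the pair $x^\beta,y^\beta$ says that $(xy)^\beta\notin C_S(P_{x^\beta})'$. For the pair $x^\beta,(xy)^\beta$ it says the opposite.
\end{proof}

\begin{lemma}\label{L:commute}
Distinct members of $\P^*$ commute.
\end{lemma}

\begin{proof}
It suffices to show that separated involutions $x$ and $y$ commute. For then $y$ normalizes $P_x$, so $P_x\leq C_S(y)\leq N_S(P_y)$ by Lemma~\ref{L:cent}. Likewise $P_y\leq N_S(P_x)$, and Lemma~\ref{L:TI}(b) applies.

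Choose a noncommuting separated pair $x,y$ with the dihedral group $\gen{x,y}$ of least order. By Lemma~\ref{L:cent}, $y$ does not normalize $P_x$. So $x$ and $x^y$ are separated, and they commute by minimality. As $y$ normalizes $\gen{x,x^y}$, we may apply a member of $\A(\gen{x,x^y})$ and assume that this four group is fully centralized. By Lemma~\ref{L:pair}, $P_x$ and $P_x^y$ are commuting conjugates of $T$, and $Z(P_x)=\gen{x}$. Hence $\delta(u)=uu^y$ defines an injective homomorphism $\delta\colon P_x\to C_S(y)$.

Let $u$ be an involution of $P_x$. Then $y^u=y\delta(u)\neq y$. As $u\notin P_y$, Lemma~\ref{L:cent} shows that $u$ does not normalize $P_y$. Thus $y\delta(u)$ is a member of $z^\F$ which commutes with $y$ and is separated from $y$.

The group $\delta(P_x)$ centralizes $V=\gen{y,y\delta(x)}$. Denote images under a fixed member of $\A(V)$ by bars, and put $Q=P_{\bar y}$. For each involution $u\in P_x$, the element $\bar y\,\overline{\delta(u)}$ of $z^\F-Q$ normalizes $Q$, so it centralizes $Q$ by Lemma~\ref{L:cent}. Lemma~\ref{L:pair} for the pair $\bar y,\ \bar y\,\overline{\delta(x)}$ shows that $\bar y\in Z(Q)$ and $\overline{\delta(x)}\notin C_S(Q)'$. The first of these statements gives $\overline{\delta(u)}\in C_S(Q)$ for all involutions $u\in P_x$. By Lemma~\ref{L:T}(b), this contradicts the second.
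\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:product}]
Suppose that $P\in\P^*$ is not one of the $T_i$, and let $x$ be an involution of $P$. By Lemma~\ref{L:commute}, all the $T_i$ lie in $C_S(x)$, so $\alpha_x$ permutes them. Hence $T=T_i^{\alpha_x}$ for some $i$, and then $x\in P\cap T_i$, a contradiction. So $\P^*=\{T_1,\dots,T_n\}$.

The $T_i$ commute. If their product is not direct, there is a relation $t_1\cdots t_n=1$ with $t_i\in T_i$ and, say, $t_1\neq1$. Each $t_i$ then lies in $Z(T_i)\leq T_i'$. Hence $t_1\in T_2'\cdots T_n'\leq C_S(T_1)'$, contrary to Lemma~\ref{L:z}(b).
\end{proof}

\section{Strong closure of the product}\label{S:closure}

\begin{notation}
Put $W=T_1\times\dots\times T_n$ and $Z(T_i)=\gen{z_i}$. Let $S_0=C_S(Z(W))$, the kernel of the action of $S$ on $\{T_1,\dots,T_n\}$.
\end{notation}

\begin{lemma}\label{L:S0}
$S_0$ is strongly closed in $\F$.
\end{lemma}

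\begin{proof}
We begin by observing that
\begin{equation}\tag{$*$}
\text{if $h\in S_0$ and $\phi\in\Hom_\F(\gen{h}Z(W),S)$, then $h^\phi\in S_0$.}
\end{equation}
Indeed, $z_1^\phi,\dots,z_n^\phi$ are pairwise separated, so there is one of them in each $T_i$, and $h^\phi$ centralizes them all.

Suppose that some $g\in S-S_0$ is $\F$-conjugate to an element $h$ of $S_0$. Choose $g$ and $h$ of least order and, if possible, with $h$ of the form $z_iz_j$, $i\neq j$. Applying a member of $\A(h)$, we may assume that $h$ is fully centralized. This keeps $h$ in $S_0$ by $(*)$. It also preserves the form $z_iz_j$, since in that case the morphism is defined on $W$ and permutes $z_1,\dots,z_n$.

By minimality $g^2\in S_0$, so $g$ interchanges two of the factors, say $T_1$ and $T_2$. Put $d=z_1z_2$. Then $W\gen{g}\leq C_S(d)$. After replacing $g$ by its image under a member of $\A(d)$ and renumbering, we may assume that $d$ is fully centralized. A morphism of $C_\F(d)$ on $\gen{z_1,z_2}$ takes $z_1$ and $z_2$ to separated involutions with product $d$. As $W$ is a direct product, it permutes $z_1$ and $z_2$. So $\gen{z_1,z_2}$ is strongly closed, and therefore normal, in $C_\F(d)$. In particular, no $C_\F(d)$-conjugate of $g$ centralizes $\gen{z_1,z_2}$.

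Choose morphisms $\alpha\colon C_S(g)\to C_S(h)$ and $\beta\colon C_S(d^\alpha)\to C_S(d)$ in $\F$ with $g^\alpha=h$ and $d^{\alpha\beta}=d$. Then $h^\beta=g^{\alpha\beta}$ is a $C_\F(d)$-conjugate of $g$, so $h^\beta\notin S_0$. By $(*)$, the domain of $\beta$ does not contain $Z(W)$, which means that $d^\alpha\notin S_0$.

So $z_1z_2$ has a conjugate outside $S_0$, and by our choice $h=z_iz_j$ for some $i\neq j$. In particular $g$ is an involution, and $u\mapsto uu^g$ is a homomorphism $T_1\to C_S(g)$. As $z_1\in T_1'$, we get $d\in C_S(g)'$ and $d^\alpha\in C_S(h)'$. Since $C_S(h)$ permutes $z_i$ and $z_j$, it follows that $d^\alpha$ centralizes both. Thus $\beta$ is defined on $z_i$ and $z_j$, and $h^\beta=z_i^\beta z_j^\beta\in W\leq S_0$, a contradiction.
\end{proof}

\begin{lemma}\label{L:radical}
Let $R\leq S$ satisfy $C_S(R)\leq R$ and $O_2(\Aut_\F(R))=\Inn(R)$. Then $R\cap W=(R\cap T_1)\times\dots\times(R\cap T_n)$.
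\end{lemma}

\begin{proof}
Put $R_0=R\cap S_0$, $R_i=R\cap T_i$ for $1\leq i\leq n$, and $R_*=R_1\cdots R_n$. The group $\Aut_\F(R)$ permutes the nontrivial groups among $R_1,\dots,R_n$, and it normalizes $R_0$ by Lemma~\ref{L:S0}. Let $\Gamma$ consist of the elements of $\Aut_\F(R)$ which centralize $R/R_0$ and $R_0/R_*$ and restrict to an element of $\Aut_{R_0}(R_i)$ for each $i\geq1$. Then $\Gamma$ is a normal subgroup of $\Aut_\F(R)$. Its elements of odd order centralize the factors of $1\leq R_*\leq R_0\leq R$, so they are trivial. Hence $\Gamma\leq\Inn(R)$.

Let $K_i$ be the projection of $R\cap W$ to $T_i$. Each element of $K_i$ acts on $T_i$ as an element of $R\cap W$ does, so $R_i$ is normal in $K_i$. Both groups are normalized by $R_0$. Define $L_i$ by $L_i/R_i=C_{K_i/R_i}(R_0)$, and put $L=L_1\cdots L_n$. Then $R$ normalizes $L$. For $s\in N_L(R)$ we have $[R,s]\leq R\cap L\leq R_0$ and $[R_0,s]\leq R_*$, and $s$ acts on each $R_i$ with $i\geq1$ as some element of $R_0$ does. So $c_s\in\Gamma$, and $s\in RC_S(R)=R$. Thus $N_{LR}(R)=R$, which forces $L\leq R$. Therefore the $2$-group $R_0$ has no nontrivial fixed point on the $2$-group $K_i/R_i$, and $K_i=R_i$.
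\end{proof}

\begin{proposition}\label{P:closed}
Let $Y\leq W$ have projections $Y_i\leq T_i$. Each $\phi\in\Hom_\F(Y,S)$ extends to a morphism of $\F$ on $Y_1\times\dots\times Y_n$ which maps the nontrivial $Y_i$ into distinct factors of $W$. In particular, $W$ is strongly closed.
\end{proposition}

\begin{proof}
Suppose first that $\phi$ is the restriction of some $\gamma\in\Aut_\F(R)$, with $R$ as in Lemma~\ref{L:radical}. By that lemma $Y_1\cdots Y_n\leq R$. The map $\gamma$ takes the nontrivial $Y_i$ into distinct members of $\P^*=\{T_1,\dots,T_n\}$. So $Y^\gamma\leq W$, and the nontrivial $Y_i^\gamma$ are the nontrivial projections of $Y^\gamma$. Such extensions can therefore be composed, and the general case follows from Alperin's theorem.
\end{proof}

\section{The normal subsystem and the proof of Theorem~\ref{T:main}}\label{S:proof}

It remains to pass from the groups $T_i$ to the fusion systems over them. The next two lemmas do this by means of the generators in Lemma~\ref{L:T}(e).

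\begin{lemma}\label{L:invariant}
If $X\leq P\leq T$, $\theta\in\Hom_\C(X,P)$ and $\phi\in\Hom_\F(P,T)$, then $\theta^\phi$ lies in $\C$.
\end{lemma}

\begin{proof}
We may assume that $P\neq1$. Given an involution $x\in Z(P)$, choose $\beta\in\Hom_\C(P,T)$ and $\gamma\in\Hom_\C(P^\phi,T)$ with $x^\beta=z=x^{\phi\gamma}$. Then $\beta^{-1}\phi\gamma$ lies in $C_\F(z)$. By Lemma~\ref{L:z}(a), with restrictions understood,
\begin{equation}\tag{$\dagger$}
\phi=\beta\psi\alpha\gamma^{-1},\qquad\text{where $\psi$ lies in $\H$, $\alpha\in\Aut_\F(T)$ and $\H^\alpha=\H$.}
\end{equation}

Suppose first that $\theta$ is an automorphism of $P$ of $2$-power order. Then we can choose $x$ fixed by $\theta$. In that case $\theta^\beta$ lies in $\H$, hence so does $\theta^{\beta\psi\alpha}$, and $\theta^\phi$ lies in $\C$. By Lemma~\ref{L:T}(e), automorphisms of $2$-power order generate $\C$. So this special case shows that every element of $\Aut_\F(T)$ preserves $\C$. The general case now follows from $(\dagger)$.
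\end{proof}

Put $\C_i=\C^{\phi_i}$, where $\phi_i\colon T\to T_i$ is an isomorphism in $\F$. By Lemma~\ref{L:invariant}, $\C_i$ does not depend on the choice of $\phi_i$. Thus $\C_1,\dots,\C_n$ are all the $\F$-conjugates of $\C$. Put $W_i=\prod_{j\neq i}T_j$.

\begin{lemma}\label{L:extend}
Each $\theta\in\Hom_{\C_i}(P,T_i)$ extends to a morphism of $\F$ on $PW_i$ which is the identity on $W_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:T}(e) we may assume that $P\neq1$ and $\theta=(c_s)^\gamma$, with $s\in N_{T_i}(P)$ and $\gamma\in\Aut_{\C_i}(P)$. Let $\alpha\in\A(P)$, and say $P^\alpha\leq T_k$. As $P^\alpha$ is fully centralized, $\gamma\alpha$ extends to a morphism $\psi$ of $\F$ on $PW_i$. Both $\alpha$ and $\psi$ map the groups $T_j$ with $j\neq i$ onto $n-1$ distinct conjugates of $T$, none of which contains $P^\alpha$. So $W_i^\alpha=W_k=W_i^\psi$. Hence $\hat\gamma=\psi\alpha^{-1}$ is an $\F$-automorphism of $PW_i$ which extends $\gamma$ and normalizes $W_i$. Since $s$ centralizes $W_i$, the map $(c_s)^{\hat\gamma}$ is the required extension.
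\end{proof}

\begin{theorem}\label{T:normal}
Assume Hypothesis~\ref{H:main}. Then $\E=\C_1\times\dots\times\C_n$ is a normal subsystem of $\F$, and each $\C_i$ is a component of $\F$.
\end{theorem}

\begin{proof}
The saturated system $\E$ is contained in $\F$ by Lemma~\ref{L:extend}. Its Sylow group $W$ is strongly closed by Proposition~\ref{P:closed}, and $\Aut_\E(W)=\Inn(W)$ by Lemma~\ref{L:T}(d).

Let $X\leq Y\leq W$ have projections $X_i\leq Y_i$, and let $\theta\in\Hom_\E(X,Y)$ and $\phi\in\Hom_\F(Y,W)$. Then $\theta$ is the restriction of a product of maps $\theta_i\in\Hom_{\C_i}(X_i,Y_i)$. Extend $\phi$ as in Proposition~\ref{P:closed}, so that $Y_i^\phi\leq T_{\sigma(i)}$ for some permutation $\sigma$. By Lemma~\ref{L:invariant}, applied to $\phi_i\phi\,\phi_{\sigma(i)}^{-1}$, each $\theta_i^\phi$ lies in $\C_{\sigma(i)}$. So $\theta^\phi$, being a restriction of their product, lies in $\E$. By Lemma~\ref{L:normal}, $\E$ is normal in $\F$.

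The same lemma shows that the direct factor $\C_i$ is normal in $\E$. It is quasisimple by (B1), and so it is a component of $\F$.
\end{proof}

We now drop Hypothesis~\ref{H:main}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
By assumption there is $\alpha\in\A(z)$ such that $\H^\alpha=C_{\C^\alpha}(z^\alpha)$ is a component of $C_\F(z^\alpha)$. So Hypothesis~\ref{H:main} holds for $\C^\alpha$. By Theorem~\ref{T:normal}, every $\F$-conjugate of $\C^\alpha$ is a component of $\F$, and $\C$ is one of these conjugates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
We have only to translate the hypothesis, as is also done in \cite[Section~3]{HL}. Let the Benson--Solomon system $\C$ be subintrinsic, and take $\K\in\CC(\C)$ with $Z(\K)\cap\I(\K)\neq\varnothing$. By (B1), $z$ is the only fully $\C$-centralized involution of $T$, so $\K^\beta$ is a component of $\H$ for some morphism $\beta$ of $\C$. A quasisimple system is its own unique component \cite[9.4]{Fit}, so $\K^\beta=\H$. Then $\beta\in\Aut_\C(T)=\Inn(T)$, and $\K=\H$. As $Z(\H)=\gen{z}$, we obtain $z\in\I(\H)$, and Theorem~\ref{T:main} applies.
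\end{proof}

\end{document}
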